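\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\cochord}{cochord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Cutsets, coverings, and regularity]{Cutsets, coverings,\linebreak{} and Castelnuovo-Mumford regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the definitions, of Woodroofe's theorem that
the regularity of the quotient by an edge ideal is at most the co-chordal
cover number of the graph. It is a single induction on vertex sets, and
uses neither simplicial vertices nor the theorems of Fr\"oberg, Hochster,
or Kalai and Meshulam.
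\end{abstract}

\maketitle

\section{Introduction and background}

Fix a field $k$ and a finite simple graph $G$ on $V=\{x_1,\dots,x_n\}$.
The products $x_ix_j$ along the edges of $G$ generate the
\emph{edge ideal} $I(G)$ of the ring $R=k[x_1,\dots,x_n]$.

Call a graph \emph{chordal} when it has no induced cycle on four or more
vertices, and \emph{co-chordal} when its complement is chordal. We write
$\cochord G$ for the least $s$ such that $E(G)$ is the union of the edge
sets of $s$ co-chordal subgraphs. This note gives a simpler proof of the
following result.

\begin{thm}[Woodroofe {\cite[Theorem 1]{W}}]\label{thm:main}
The inequality $\reg(R/I(G))\le\cochord G$ holds for every graph $G$ and
every field $k$.
\end{thm}

Woodroofe deduced this from Fr\"oberg's theorem on linear resolutions
\cite{F} and the Kalai--Meshulam inequality for sums of square-free
monomial ideals \cite{KM}. The simplest route that we know in the later
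literature goes through Dirac's theorem \cite{D} that a chordal graph has a
\emph{simplicial vertex}, that is, a vertex whose neighbors form a clique.
Such a vertex in the complement of one covering graph yields a vertex $w$
with $\cochord(G\setminus N[w])<\cochord G$, as observed by Seyed Fakhari
and Yassemi \cite[Lemma 3.1]{SY}. One can then induct, bounding the
regularity for $G$ in terms of those for $G\setminus w$ and
$G\setminus N[w]$ as in \cite[Lemma 3.1]{DHS}. Selvaraja \cite{S} has
recently used vertex deletions and links to bound even the collapsibility
number of the independence complex by $\cochord G$. His proof also rests on
simplicial vertices, by way of \cite[Proposition 19]{BC}.

Our point is that no special vertex has to be found. The usual proof of
Dirac's theorem has two stages. A shortest path argument produces a clique
cutset, and then an induction with a strengthened hypothesis extracts a
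simplicial vertex. We stop after the first stage: starting from \emph{any}
edge of \emph{any} covering graph, we obtain a cutset on which that
covering graph has no edges, and we split $R/I(G)$ there. Thus the second
stage disappears, while the algebra still consists of one short exact
sequence. The whole proof has one induction in place of two, and quotes
nothing from graph theory.

The two lemmas that we use are known, and we prove both in full.
Lemma~\ref{lem:cut} is due to Dirac \cite{D}, and the particular cutset in
its proof goes back to Lekkerkerker and Boland \cite{LB}.
Lemma~\ref{lem:split} is a form of the decomposition inequality of
Blekherman and Jung \cite[Theorem 3.1]{BJ}, who also induct over cutsets
in hereditary families \cite[Theorem 4.1]{BJ}. For a single co-chordal
graph, the idea of gluing along cliques is already in \cite{F}. What we add
is the observation that these two lemmas alone handle a whole cover.

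\medskip

After fixing notation, we prove Theorem~\ref{thm:main} in
Section~\ref{sec:proof}. Section~\ref{sec:app}, which is not needed for the
proof, contains an example and an application of the same method.

\subsection{Terminology and notation}

A set of vertices is a \emph{clique} if every two of its members are
adjacent, and is \emph{independent} if no two are. The empty set is both.
We write $G[W]$ for the subgraph induced on $W$, and $G\setminus W$ for
$G[V\setminus W]$. Induced subgraphs of chordal graphs are plainly chordal.

We take all co-chordal subgraphs of $G$ to have vertex set $V$. This loses
nothing: an added isolated vertex is adjacent to all other vertices in the
complement, so it lies on no induced cycle of length at least $4$ there.

The \emph{regularity} of a nonzero finitely generated graded $R$-module is
\[
\reg M=\max\{q-p:\Tor^R_p(M,k)_q\neq0\}.
\]
We need two immediate consequences of this definition. First, the quotient
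of $R$ by any set of variables has regularity $0$, since it is resolved by
a Koszul complex. Second, an exact sequence $0\to L\to M\to N\to0$ of such
modules gives
\begin{equation}\label{eq:ses}
\reg L\le\max\{\reg M,\ \reg N+1\},
\end{equation}
since $\Tor_{p+1}(N,k)_q\to\Tor_p(L,k)_q\to\Tor_p(M,k)_q$ is exact.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Chordality enters only through the following lemma.

\begin{lem}\label{lem:cut}
Let $F$ be a chordal graph on $W$ that is not complete. There are proper
subsets $A,B$ of $W$ such that $A\cap B$ is a clique, and every clique of
$F$ lies in $A$ or in $B$.
\end{lem}

\begin{proof}
Take any two non-adjacent vertices $a\ne b$. Delete $a$ and its neighbors,
and let $C$ be the vertex set of the component of $b$ in what remains. Let
$S$ consist of the vertices of $W\setminus C$ with a neighbor in $C$. Since
$a$ has no neighbor in $C$, we have $a\notin S$. Every vertex of $S$ was
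deleted, and so is a neighbor of $a$.

If two vertices of $S$ were non-adjacent, then a shortest path between
them with interior in $C$ would form, together with $a$, an induced cycle
of length at least $4$. Hence $S$ is a clique.

Put $A=C\cup S$ and $B=W\setminus C$. Then $a\notin A$, $b\notin B$, and
$A\cap B=S$. A clique that meets $C$ lies in $A$, and any other lies in $B$.
\end{proof}

For $W\subseteq V$, set
\[
I_W=I(G)+(x:x\in V\setminus W)
\qquad\text{and}\qquad r(W)=\reg(R/I_W).
\]
A monomial lies outside $I_W$ exactly when its support is an independent
set of $G$ contained in $W$.

\begin{lem}\label{lem:split}
Let $A,B\subseteq W$. If every independent set of $G$ contained in $W$ lies
in $A$ or in $B$, then
\[
r(W)\le\max\{r(A),\ r(B),\ r(A\cap B)+1\}.
\]
\end{lem}

\begin{proof}
The hypothesis says that $I_A\cap I_B=I_W$, and $I_A+I_B=I_{A\cap B}$ by
definition. Apply (\ref{eq:ses}) to the resulting exact sequence
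\[
0\to R/I_W\to R/I_A\oplus R/I_B\to R/I_{A\cap B}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H_1,\dots,H_s$ be co-chordal subgraphs covering the edges of $G$, and
let $c(W)$ count the indices $i$ for which $H_i$ has an edge inside $W$.
We show by induction on $|W|$ that
\[
r(W)\le c(W).
\]
The case $W=V$ gives the theorem.

If $c(W)=0$, then $W$ is independent in $G$. So $I_W$ is generated by
variables, and $r(W)=0$.

Otherwise some $H_i$ has an edge inside $W$. Apply Lemma~\ref{lem:cut} to
the complement $F$ of $H_i[W]$, obtaining $A,B\subsetneq W$. The set
$A\cap B$ contains no edge of $H_i$, so $c(A\cap B)\le c(W)-1$. An
independent set of $G$ contained in $W$ is a clique of $F$, and hence lies
in $A$ or in $B$. By Lemma~\ref{lem:split} and induction,
\[
r(W)\le\max\{c(A),\ c(B),\ c(A\cap B)+1\}\le c(W).\qedhere
\]
\end{proof}

\section{An example and an application}\label{sec:app}

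We first display one step of the induction.

\begin{example}
Let $G$ be the $5$-cycle on $x_1,\dots,x_5$, covered by the paths
$H_1=x_1x_2x_3x_4$ and $H_2=x_4x_5x_1$. Starting from the edge of $H_1$
with ends $a=x_2$ and $b=x_3$, we find $C=\{x_1,x_3\}$ and
$S=\{x_4,x_5\}$. The splitting is
\[
I(G)=(x_2,\ x_3x_4,\ x_4x_5,\ x_5x_1)\cap(x_1,\ x_3,\ x_4x_5).
\]
The sum of these two ideals is $I_S=(x_1,x_2,x_3,x_4x_5)$, in which no edge
of $H_1$ survives as a minimal generator.
\end{example}

Woodroofe also used the Kalai--Meshulam inequality to bound the effect of
deleting a clique. The same two lemmas suffice there, together with
Hochster's formula \cite[Corollary 5.12]{MS} in the form
\begin{equation}\label{eq:hochster}
r(W)=\max\{j:\tilde H_{j-1}(\Ind G[U];k)\ne0\text{ for some }U\subseteq W\}.
\end{equation}
Here $\Ind$ denotes the simplicial complex of independent sets.

\begin{prop}[Woodroofe {\cite[Theorem 3]{W}}]
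For every clique $J$ of $G$, we have
$\reg(R/I(G))\le\reg(R/I(G\setminus J))+1$.
\end{prop}

\begin{proof}
Let $d=\reg(R/I(G\setminus J))$, and let $H$ consist of the edges of $G$
that meet $J$. In the complement of $H$, the set $J$ is independent and
$V\setminus J$ is a clique. An induced cycle of length at least $4$ meets a
clique in at most two vertices, which are consecutive, so it would have an
edge inside $J$. Thus $H$ is co-chordal.

Suppose that $S$ is independent in $H$. If $U\subseteq S$ meets $J$, then
$G[U]$ has an isolated vertex and $\Ind G[U]$ is a cone. So only sets
$U\subseteq V\setminus J$ contribute to (\ref{eq:hochster}) for $S$.
Comparing with the same formula for $G\setminus J$ gives $r(S)\le d$.

Now $r(W)\le d+1$ for all $W$, by induction on $|W|$. We have just treated
the case where $W$ is independent in $H$. Otherwise, apply
Lemma~\ref{lem:cut} to the complement of $H[W]$. As $A\cap B$ is
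independent in $H$, Lemma~\ref{lem:split} gives $r(W)\le d+1$.
\end{proof}

\end{document}
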